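\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,mdframed}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Claim,sibling=thm]{clm}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\ext}{\textup{\textsc{0-Extension}}}
\newcommand{\mwc}{\textup{\textsc{Multiway Cut}}}
\newcommand{\mc}{\textup{\textsc{Multicut}}}
\newcommand{\clique}{\textup{\textsc{Clique}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
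\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pot}{pot}

\title{0-Extension in Embedded Graphs:\\ Polynomial Time for Every Fixed Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \ext{} problem, we are given a weighted graph and a metric on its terminals. Every vertex has to be assigned to a terminal, and an edge pays its weight times the distance between the terminals assigned to its ends. Karzanov [\textit{Eur.\ J.\ Combin.}, 1998] and Hirai [\textit{Math.\ Program.}, 2016] classified the problem for fixed graph metrics: it is polynomial-time solvable for the metrics of orientable modular graphs and \NP-hard for all others. For the uniform metric, which gives \mwc, Dahlhaus et al.\ [\textit{SIAM J.\ Comput.}, 1994] showed that the hardness disappears on planar graphs.

We prove that it disappears for \emph{every} fixed rational metric, on planar graphs and on every fixed surface. With $t$ terminals, Euler genus $g$, and integer distances at most $\Delta$, the exponent of the running time is $O(\Delta(t+g)\log(2\Delta(t+g)))$. The same exponent holds if the metric has further points that are not terminals. In that setting, a reduction from \clique{} shows that the dependence on $\Delta$ is essentially the right one, already for planar graphs with three terminals. Following the approach of Focke, H\"orsch, Li, and Marx [\textit{SoCG}, 2024] to \mc, we deduce from the optimality of a solution that its dual has small treewidth, and turn this bound into an algorithm.
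\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task in combinatorial optimization is to partition a weighted graph around a few prescribed vertices, called terminals, so that the edges between the parts are cheap. For two terminals, this is the minimum cut problem. For more terminals it is \mwc, which Dahlhaus et al.~\cite{DJPSY} proved \NP-hard as soon as there are three. They also found that planarity removes this hardness: on planar graphs, the problem is polynomial-time solvable for each fixed number $t$ of terminals.

This phenomenon is by now well understood. Klein and Marx~\cite{KM} lowered the exponent to $O(\sqrt t)$, Colin de Verdi\`ere~\cite{CdV} treated \mc{} on arbitrary surfaces, and conditional lower bounds were given in~\cite{Marx,CCMM}. Focke, H\"orsch, Li, and Marx~\cite{FHLM} determined how the exponent depends on which pairs of terminals must be separated. Other extensions cover almost-planar graphs~\cite{HM} and terminals on few faces~\cite{PvL}.

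In all these problems, the price of a cut edge does not depend on which two parts it joins. The \ext{} problem~\cite{Kar98}, also known as multifacility location, lets a metric determine this price. We use the following formulation.

\begin{center}
\begin{tabular}{|rp{0.78\textwidth}|}
\hline
\multicolumn{2}{|l|}{\ext}\\
\textbf{Input:} & A graph $G$ with weights $w\colon E(G)\to\mathbb Z_{\ge0}$, an integer-valued metric $d$ on a finite set $L$ of \emph{labels}, a set $T\subseteq V(G)$ of \emph{terminals}, and a map $\phi_0\colon T\to L$.\\
\textbf{Output:} & A \emph{labeling}, that is, a map $\phi\colon V(G)\to L$ extending $\phi_0$, that minimizes $\cost(\phi)=\sum_{uv\in E(G)}w(uv)\,d(\phi(u),\phi(v))$.\\
\hline
\end{tabular}
\end{center}

Throughout, $t=|T|$, $n=|V(G)|+|E(G)|$, $g$ is the Euler genus of $G$, and $\Delta\ge1$ is the largest value of $d$. The letter $f$ stands for a computable function. Running times omit factors polynomial in the bit length of the input numbers.

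The classical problem $\ext[d]$ is the case where $d$ is fixed and $\phi_0$ is a bijection. Rational metrics are included by scaling. If $d$ is the shortest-path metric of a connected graph $H$, we write $\ext[H]$. Thus $\ext[K_t]$ is \mwc{} with $t$ terminals. Karzanov asked for which $H$ the problem is tractable, and for unrestricted input graphs the answer is known. A graph is \emph{modular} if for any three vertices, some vertex lies on a shortest path between each two of them. It is \emph{orientable} if its edges can be directed so that opposite edges of every 4-cycle point the same way.

\begin{thm}[Karzanov~\cite{Kar98}, Hirai~\cite{Hirai}]\label{thm:KH}
$\ext[H]$ is polynomial-time solvable if $H$ is orientable and modular, and \NP-hard otherwise.
\end{thm}

The classification extends to all rational metrics~\cite{Kar04,Hirai}; see~\cite{DK} for a further generalization. Its hard side contains every nonbipartite graph, as well as $C_6$ and $K_{3,3}$. On planar input graphs, C\u{a}linescu, Karloff, and Rabani~\cite{CKR} gave a constant-factor approximation for arbitrary metrics. We are not aware of an exact polynomial-time algorithm on planar graphs for any metric on the hard side, except where the problem decomposes into instances of \mwc.

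\subsection{Our Contributions}

We study Karzanov's question for embedded input graphs.

\begin{mdframed}
For which fixed metrics $d$ is $\ext[d]$ polynomial-time solvable on planar graphs, or on graphs of bounded genus?
\end{mdframed}

One might expect a second dichotomy. The algorithms for \mwc{} rely on the fact that every connected part of an optimal partition contains a terminal. Other metrics do not have this property. If three large parts meet, it may pay to insert a small part between them whose label is close to all three. Further parts may then appear around the new one, and it is not evident that this process is limited. Our main result shows that no hard metric arises.

\begin{restatable}{thm}{thmmain}\label{thm:main}
\ext{} can be solved in time $f(|L|,t,g,\Delta)\cdot n^{O(\Delta(t+g)\log(2\Delta(t+g)))}$.
\end{restatable}

\begin{cor}\label{cor:main}
For every finite rational metric $d$ and every $g\ge0$, $\ext[d]$ is polynomial-time solvable on graphs of Euler genus at most $g$.
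\end{cor}

The algorithm is deterministic, the weights may be given in binary, and the exponent does not depend on the number of labels.

Unless $\mathsf{FPT}=\Wone$, none of $t$, $g$, and $\Delta$ can be removed from the exponent, even if the other two are constant. For $t$, this holds because \mwc, where $\Delta=1$, is \Wone-hard on planar graphs~\cite{Marx}. For $g$, it holds because \mwc{} with three terminals is \Wone-hard parameterized by the genus~\cite{FHLM}. We supply the statement for $\Delta$.

\begin{restatable}{thm}{thmlower}\label{thm:lower}
On planar graphs with three terminals, \ext{} is \NP-hard, and it is \Wone-hard parameterized by $|L|+\Delta$. An $f(|L|,\Delta)\cdot n^{o(\Delta)}$ algorithm for these instances would give an $f(k)\cdot n^{o(k)}$ algorithm for $k$-\clique.
\end{restatable}

So for constant $t$ and $g$, improving the exponent in Theorem~\ref{thm:main} by more than its logarithmic factor would require a breakthrough for \clique. We leave two quantitative questions open. The first is whether, for fixed $\Delta$ and $g$, the exponent can be brought close to $\sqrt t$. The second is whether it can be bounded in terms of $|L|$, $t$, and $g$ alone.

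\subsection{Our Techniques}\label{sec:tech}

The plan of the proof comes from Focke et al.~\cite{FHLM}. Building on~\cite{CdV}, they show that the exponent for \mc{} is governed by the treewidth of the dual of a solution. They then bound this treewidth by minimality: every branching of the dual has to be next to one of a few special faces, since otherwise two faces could be merged. We carry out both steps for \ext. Each of them needs a new proof.

An instance is \emph{embedded} if $T\neq\emptyset$ and $G$ is connected and given with a cellular embedding in a surface of Euler genus $g$. It is \emph{triangulated} if this embedding is a simplicial triangulation. It is \emph{generic} if distinct edge sets have distinct weights, so that in particular all weights are positive. These assumptions are harmless.

\begin{restatable}{lem}{lemprep}\label{lem:prep}
In time $f(g)\cdot n^{O(1)}$, an instance of \ext{} can be reduced to generic triangulated instances of total size $O(n)$ with the same metric, each with at most $t$ terminals and Euler genus at most $g$.
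\end{restatable}

Let $G^*$ be the dual graph of $G$. We identify each edge of $G$ with its dual edge. The \emph{dual of a labeling} $\phi$ is the spanning subgraph $C_\phi$ of $G^*$ formed by the edges $uv$ with $\phi(u)\neq\phi(v)$.

\paragraph*{Algorithmic Results}
Our counterpart of the treewidth-based algorithm of~\cite{FHLM} is the following.

\begin{restatable}{thm}{thmalgo}\label{thm:algo}
Suppose we are given a generic embedded instance and an integer $\beta\ge1$ such that $\tw(C_\phi)\le\beta$ for every optimal labeling $\phi$. Then an optimal labeling can be found in time $2^{O(|L|(\beta+t+g))}\cdot n^{O(\beta)}$.
\end{restatable}

The algorithms in~\cite{CdV,FHLM} guess the topology of the dual and compute a cheapest drawing of it. That drawing may cross itself. It still yields a multicut, but it need not describe a labeling. Moreover, we have no bound on the size of the dual that would let us guess it.

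Instead, we run a dynamic program whose entries are actual labelings of vertex sets. The difficulty is to find a polynomial-size family of vertex sets that suffices. We show that the label classes of an optimal labeling are convex in a homological sense: if a dual curve runs within a class, then so does the cheapest curve homologous to it. The vertex sets can therefore be bounded by such cheapest curves, which are determined by their endpoints and homology classes. The convexity comes from a version of the isolation lemma of Dahlhaus et al.~\cite{DJPSY}. The homology computations follow Erickson and Nayyeri~\cite{EN}.

\paragraph*{Combinatorial Results}
The main step is the treewidth bound.

\begin{restatable}{thm}{thmtw}\label{thm:tw}
Every optimal labeling $\phi$ of a triangulated instance with positive weights satisfies $\tw(C_\phi)=O(\Delta(t+g)\log(2\Delta(t+g)))$.
\end{restatable}

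Give each edge the distance between the labels of its ends as a length, and consider a terminal-free part of the surface with a short boundary. In the spirit of~\cite{FHLM}, we would like to merge everything far from this boundary into one face of the dual. Doing so directly may not pay, since each edge leaving the merged area can get length $\Delta$.

We first create a small saving. By the max-flow min-cut theorem, either the boundary can be pushed inward without getting longer, or the labels on the boundary can be spread inward at random so that every nearby edge shrinks slightly in expectation. This uses the classical correspondence between dual flows and potentials~\cite{Hassin}. The saving pays for starting the merged area at a given depth with a small probability. That increases the saving further in, which pays for a larger probability, and so on. As in region growing~\cite{LR}, the growth is exponential, so the merge is complete at logarithmic depth. This would contradict optimality. Hence the boundary can always be pushed, and we use this to find small balanced separators.

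\paragraph*{Complexity Results}
Theorem~\ref{thm:lower} follows from a single reduction.

\begin{restatable}{lem}{lemred}\label{lem:red}
Given a graph $H$ and an integer $k$ with $2\le k\le|V(H)|$, one can construct in polynomial time a planar instance of \ext{} with $t=3$, $\Delta=3k$, and $|L|=(k+1)^2$, and an integer $B$, such that $H$ has a $k$-clique if and only if some labeling has cost at most $B$.
\end{restatable}

Like the gadgets in~\cite{Marx,FHLM}, the instance is a weighted grid with terminals at its corners. The dual of a cheap labeling consists of $k$ pairwise crossing curves, each of which selects a vertex of $H$. Two curves can share an edge exactly if their vertices are adjacent. Rewards for shared edges are familiar from lower bounds for directed Steiner problems~\cite{GNS}.

\subsection{Proof of Main Results}

We derive the main results from the statements of Section~\ref{sec:tech}, whose proofs occupy the rest of the paper.

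\thmmain*
\begin{proof}
Apply Lemma~\ref{lem:prep}. By Theorem~\ref{thm:tw}, each resulting instance meets the assumption of Theorem~\ref{thm:algo} for some $\beta=O(\Delta(t+g)\log(2\Delta(t+g)))$.
\end{proof}

For Corollary~\ref{cor:main}, multiply $d$ by a common denominator. Then $|L|=t$ and $\Delta$ are constants.

\thmlower*
\begin{proof}
\clique{} is \NP-hard and \Wone-hard parameterized by $k$; see~\cite{FG}. The reduction of Lemma~\ref{lem:red} takes polynomial time, $|L|$ depends only on $k$, and $\Delta$ is linear in $k$.
\end{proof}

\section{Algorithmic Results}\label{sec:algo}

Section~\ref{sec:pre} fixes notation and collects basic tools. Section~\ref{sec:convex} proves the convexity of label classes, and Section~\ref{sec:dp} uses it to prove Theorem~\ref{thm:algo}.

\subsection{Prerequisites}\label{sec:pre}

We write $V=V(G)$ and $E=E(G)$. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. For disjoint $S,S'\subseteq V$, let $w(S,S')$ be the total weight of the edges between them. Sums of sets are symmetric differences, so $\delta(S+S')=\delta(S)+\delta(S')$.

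\subsubsection{Treewidth and Preprocessing}

We use two standard facts. The first says that branchwidth is at most treewidth plus one.

\begin{prop}[\cite{RS10}]\label{prop:branch}
Let $C$ be a graph with at least one edge and $\tw(C)\le\beta$. There is a rooted binary tree with leaf set $E(C)$ such that, for every node, at most $\beta+1$ vertices of $C$ are incident both with an edge below the node and with an edge not below it.
\end{prop}

\begin{prop}[{\cite{RS2}; see also \cite[Chapter~11]{FG}}]\label{prop:sep}
Suppose that for every $M\subseteq V(C)$, one can delete at most $k$ vertices of $C$ so that each remaining component contains at most $|M|/2$ vertices of $M$. Then $\tw(C)=O(k)$.
\end{prop}

\lemprep*
\begin{proof}
Components can be solved separately, and those without a terminal or without an edge are trivial. For each other component, compute a cellular embedding of minimum Euler genus~\cite{Mohar}.

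Replacing an edge by a path of two edges of the same weight preserves the optimum. Indeed, the new vertex can copy the label of a neighbor, and by the triangle inequality it cannot do better. Adding nonterminal vertices and edges of weight zero also preserves the optimum. We may therefore pass to the second barycentric subdivision, which is a simplicial triangulation of linear size.

Finally, enumerate the edges as $e_1,\dots,e_m$ and replace $w(e_i)$ by $\Delta2^m w(e_i)+2^{i-1}$. The new weights are generic. The terms $2^{i-1}$ contribute less than $\Delta2^m$ to the cost of any labeling, so a labeling that is optimal for the new weights is optimal for the old ones.
\end{proof}

\subsubsection{Taut Edge Sets}

For the rest of Section~\ref{sec:algo}, fix a generic embedded instance. For $\Gamma\subseteq E$, let $\odd(\Gamma)$ be the set of faces of $G$ that have odd degree in the subgraph of $G^*$ formed by $\Gamma$. This map is linear, and $\odd(\delta(S))=\emptyset$ for all $S$.

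Two edge sets are \emph{homologous} if their sum is $\delta(S)$ for some $S\subseteq V\setminus T$. This $S$ is unique, since $G$ is connected and $T\ne\emptyset$. An edge set is \emph{taut} if it is the lightest member of its homology class. By genericity, each class has exactly one taut member.

\begin{lem}\label{lem:taut}
For each set $J$ of faces, at most $2^{t+g}$ taut sets $\Gamma$ have $\odd(\Gamma)=J$. For $k\ge1$, all taut sets with $|\odd(\Gamma)|\le k$ can be listed in time $2^{O(t+g)}n^{O(k)}$.
\end{lem}
\begin{proof}
The cycle space of $G^*$ has dimension $|V|-1+g$ by Euler's formula. Its subspace $\{\delta(S):S\subseteq V\setminus T\}$ has dimension $|V|-t$. By Gaussian elimination, we find a linear map $s$ from edge sets to $\mathbb F_2^{t+g-1}$ whose kernel within the cycle space is this subspace. Two edge sets are homologous if and only if they have the same \emph{type} $(\odd(\Gamma),s(\Gamma))$. This proves the first statement.

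Form an auxiliary graph on the pairs $(J,z)$ with $|J|\le k+2$ and $z\in\mathbb F_2^{t+g-1}$. A step in this graph adds the type of a single edge $e$ and has weight $w(e)$. A walk from $(\emptyset,0)$ to $(J,z)$ sums to an edge set of type $(J,z)$ that is no heavier than the walk. Conversely, an edge set with at most $k$ odd faces decomposes into cycles and at most $k/2$ paths of $G^*$. Adding its edges along one cycle or path after another never creates more than $k+2$ odd faces, and so gives a walk of the same weight. Hence one shortest-path computation finds all the required sets.
\end{proof}

Let $D\subseteq E$ and $A\subseteq T$. As $Y$ ranges over the vertex sets with $Y\cap T=A$, the set $D+\delta(Y)$ ranges bijectively over the homology class of $D+\delta(A)$. We define $Y(D,A)$ to be the unique $Y$ with $Y\cap T=A$ for which $D+\delta(Y)$ is taut.

\subsection{Convexity of Label Classes}\label{sec:convex}

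We first show that adding nonterminals to a label class always makes its cut heavier.

\begin{lem}\label{lem:closed}
Let $\phi$ be an optimal labeling, $a\in L$, and $X=\phi^{-1}(a)$. Then $w(\delta(X\cup S))>w(\delta(X))$ for every nonempty $S\subseteq V\setminus(X\cup T)$.
\end{lem}
\begin{proof}
Among the sets $Y\supseteq X$ with $Y\cap T=X\cap T$, choose the one minimizing $w(\delta(Y))$. It is unique, because these sets have distinct cuts. We have to show $Y=X$, so suppose otherwise.

Put $c(v)=d(a,\phi(v))$ and $Y_j=\{v\in Y:c(v)\le j\}$ for $0\le j<\Delta$. Each $Y_j$ was a candidate for $Y$, and therefore
\[
w(Y_j,Y\setminus Y_j)-w(Y\setminus Y_j,V\setminus Y)=w(\delta(Y_j))-w(\delta(Y))\ge0.
\]
The inequality is strict for $j=0$, since $Y_0=X$. Summing over $j$ gives
\[
\sum_{uv\in E,\ u,v\in Y}w(uv)\,|c(u)-c(v)|>\sum_{uv\in E,\ u\in Y,\ v\notin Y}w(uv)\,c(u).
\]
Now give all of $Y$ the label $a$. This changes the label of no terminal. By the triangle inequality, the edges inside $Y$ save at least the left-hand side, and the edges leaving $Y$ pay at most the right-hand side in addition. This contradicts the optimality of $\phi$.
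\end{proof}

\begin{lem}\label{lem:convex}
In the setting of Lemma~\ref{lem:closed}, if $D\subseteq\delta(X)$ and $A\subseteq X\cap T$, then $Y(D,A)\subseteq X$.
\end{lem}
\begin{proof}
Let $Y=Y(D,A)$ and suppose that $S=Y\setminus X$ is nonempty. It contains no terminal. So the taut set $\Gamma=D+\delta(Y)$ is homologous to $\Gamma'=D+\delta(Y\cap X)=\Gamma+\delta(S)$. Every edge of $\Gamma'$ has an end in $X$. Thus, passing from $\Gamma'$ to $\Gamma$ adds all edges between $S$ and $V\setminus(X\cup S)$, and removes only edges between $S$ and $X$. By Lemma~\ref{lem:closed},
\[
w(\Gamma)-w(\Gamma')\ge w(S,V\setminus(X\cup S))-w(S,X)=w(\delta(X\cup S))-w(\delta(X))>0,
\]
although $\Gamma$ is taut.
\end{proof}

\subsection{Algorithm for Duals of Bounded Treewidth}\label{sec:dp}

\thmalgo*
\begin{proof}
For $A\subseteq T$ and $a\in L$, write $A^a=A\cap\phi_0^{-1}(a)$. Fix linear orders on $V$ and $L$.

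\medskip\noindent\textbf{States.}
A \emph{state} is a tuple $\sigma=(A,(\Gamma_a)_{a\in L})$, where $A\subseteq T$, every $\Gamma_a$ is taut, and $|\bigcup_a\odd(\Gamma_a)|\le\beta+1$. A \emph{solution} of $\sigma$ is a tuple $(Y_a)_{a\in L}$ of pairwise disjoint vertex sets such that, with $U=\bigcup_aY_a$,
\[
Y_a\cap T=A^a\ \text{ for all }a,\qquad\text{and}\qquad\delta(U)=\sum_a\Gamma_a .
\]
The state determines $\delta(U)$ and $U\cap T$, and hence $U$. We view a solution as the map $\psi\colon U\to L$ that takes the value $a$ on $Y_a$. For $e\in\delta(U)$, let $\lambda(e)$ be the first label $a$ with $e\in\Gamma_a$. Define
\[
\cost_\sigma(\psi)=\sum_{uv\in E,\ u,v\in U}w(uv)\,d(\psi(u),\psi(v))+\sum_{uv\in E,\ u\in U,\ v\notin U}w(uv)\,d(\psi(u),\lambda(uv)).
\]
Solutions of $\sigma$ are compared by this cost, and ties are broken lexicographically.

Any set $A\subseteq T$ and edge sets $(D_a)_{a\in L}$ \emph{generate} a candidate state $(A,(\Gamma_a)_a)$ and a candidate solution $(Y_a)_a$ by
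\begin{equation}\label{eq:gen}
Y_a=Y(D_a,A^a),\qquad\Gamma_a=D_a+\delta(Y_a).
\end{equation}

\medskip\noindent\textbf{Algorithm.}
We keep a table with at most one solution per state. To \emph{offer} a tuple to a state means to store it if it is a solution of that state and no better one is stored.
\begin{enumerate}
\item For every terminal $v$, take $A=\{v\}$ and all $D_a$ empty. For every edge $e$ and labels $b\ne b'$, take $A=\emptyset$, $D_b=D_{b'}=\{e\}$, and all other $D_a$ empty. In each case, offer the generated tuple to the generated state.
\item Repeat the following $n$ times. Go through all triples of states $\sigma,\sigma',\sigma''$ such that $\sigma'$ and $\sigma''$ have stored solutions $(Y'_a)_a$ and $(Y''_a)_a$. If for every $a$ there is a set $S_a\subseteq V\setminus T$ with $\delta(S_a)=\Gamma_a+\Gamma'_a+\Gamma''_a$, offer $(Y'_a+Y''_a+S_a)_a$ to $\sigma$.
\item Return the solution stored for the state $(T,(\emptyset)_{a\in L})$.
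\end{enumerate}

\noindent\textbf{Correctness.}
Let $\phi$ be the lexicographically first optimal labeling, and put $X_a=\phi^{-1}(a)$. Take the tree of Proposition~\ref{prop:branch} for $C_\phi$, or the empty tree if $C_\phi$ has no edge. Add the terminals as further leaves, joining each to the current tree by a new root. The resulting binary tree has height at most $n$.

For a node $x$, let $D_x$ and $A_x$ be the sets of edges and of terminals below $x$, and let $D_{x,a}=D_x\cap\delta(X_a)$. Let $\sigma_x=(A_x,(\Gamma_{x,a})_a)$ and $(Y_{x,a})_a$ be generated from $A_x$ and $(D_{x,a})_a$ by~\eqref{eq:gen}.

\begin{clm}\label{clm:best}
The tuple $\sigma_x$ is a state, and $(Y_{x,a})_a$ is its best solution.
\end{clm}
\begin{claimproof}
We have $\odd(\Gamma_{x,a})=\odd(D_{x,a})=\odd(\delta(X_a)\setminus D_x)$. Each face in this set is incident with an edge of $D_x$ and with an edge of $E(C_\phi)\setminus D_x$. There are at most $\beta+1$ such faces, so $\sigma_x$ is a state.

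Lemma~\ref{lem:convex} gives $Y_{x,a}\subseteq X_a$, so these sets are disjoint. Let $U$ be their union. Every edge of $D_x$ lies in exactly two of the sets $D_{x,a}$, and hence $\sum_a\Gamma_{x,a}=\delta(U)$. Thus $(Y_{x,a})_a$ is a solution. As a map, it is $\phi|_U$.

Every edge of $\Gamma_{x,a}$ has an end in $X_a$. For $uv\in\delta(U)$, this means $\lambda(uv)\in\{\phi(u),\phi(v)\}$, and so
\[
d(\phi(u),\phi(v))=d(\phi(u),\lambda(uv))+d(\lambda(uv),\phi(v)).
\]
Let $\psi$ be any solution of $\sigma_x$, and let $\phi'$ be the labeling that equals $\psi$ on $U$ and $\phi$ elsewhere. The last equation and the triangle inequality yield
\[
0\le\cost(\phi')-\cost(\phi)\le\cost_{\sigma_x}(\psi)-\cost_{\sigma_x}(\phi|_U).
\]
If the right-hand side is zero, then $\phi'$ is optimal. It is then not lexicographically smaller than $\phi$, and so $\psi$ is not lexicographically smaller than $\phi|_U$.
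\end{claimproof}

By Claim~\ref{clm:best}, once $(Y_{x,a})_a$ is offered to $\sigma_x$, it remains stored. For a leaf $x$, it is offered in Step~1. If $x$ has children $x'$ and $x''$, then $D_{x,a}=D_{x',a}+D_{x'',a}$ and $A_x=A_{x'}+A_{x''}$. Hence $S_a=Y_{x,a}+Y_{x',a}+Y_{x'',a}$ contains no terminal, and $\delta(S_a)=\Gamma_{x,a}+\Gamma_{x',a}+\Gamma_{x'',a}$. So $(Y_{x,a})_a$ is offered at the latest one round after the solutions of both children are stored.

At the root, $D_{x,a}=\delta(X_a)$ and $A_x=T$. This gives $Y_{x,a}=X_a$ and $\Gamma_{x,a}=\emptyset$, so the algorithm returns $\phi$.

\medskip\noindent\textbf{Runtime.}
By Lemma~\ref{lem:taut}, there are $2^{O(|L|(\beta+t+g))}n^{O(\beta)}$ states, and they can be listed within this time bound. A vertex set can be recovered in linear time from its cut and its intersection with $T$. This provides the sets $S_a$ and, using the list of taut sets, the sets needed in Step~1. Each round is cubic in the number of states, up to polynomial factors.
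\end{proof}

\section{Combinatorial Results}\label{sec:comb}

This section proves Theorem~\ref{thm:tw}. Fix a triangulated instance with positive weights and an optimal labeling $\phi$. The \emph{length} of an edge $uv$ is
\[
\ell(uv)=d(\phi(u),\phi(v))\in\{0,\dots,\Delta\}.
\]
The vertices of $C_\phi$ are the triangles of $G$, and its edges are those of positive length. We set
\[
r=\Delta\bigl\lceil40\ln(2\Delta(t+g))\bigr\rceil,\qquad P=8r(t+g),\qquad\eta=\frac1{P+1}.
\]
These values satisfy
\begin{equation}\label{eq:r}
4\Delta\ln(P+2)\le r.
\end{equation}
Indeed, with $s=r/\Delta\ge28$ we have $P+2\le5s\cdot2\Delta(t+g)$, so $4\ln(P+2)\le4\ln(5s)+s/10\le s$.

\subsection{Pieces of the Surface}

Cut the surface along a set of edges that contains an edge at every terminal. Each component $Q$ of the result is called a \emph{piece}. It is a compact surface, made of triangles of $G$, with a nonempty boundary $\partial Q$. The edges of $\partial Q$ are copies of cut edges, and $\ell(\partial Q)$ counts each copy. The vertices and edges of $Q$ that are not part of $\partial Q$ are \emph{interior}. An interior vertex is not a terminal, and all its edges in $G$ are interior edges of $Q$. Cutting a piece along interior edges produces pieces again.

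Let $Q^*$ be the connected subgraph of $G^*$ formed by the triangles and the interior edges of $Q$. The \emph{cycle rank} of a graph is the dimension of its cycle space. We define the \emph{rank} $\rk(Q)$ as the cycle rank of $Q^*$ minus the number of interior vertices. For a set $W$ of triangles of $Q$, let $\bd(W)$ be the set of boundary edges of $Q$ that lie on triangles of $W$. Let $\cut(W)$ be the set of interior edges that lie on exactly one triangle of $W$.

We use tree-cotree decompositions; see~\cite{Epp}. A \emph{rooted forest} $F$ of $Q$ assigns to every interior vertex an edge leading to a parent, such that following parents always ends at a boundary vertex. The path so traced from $v$ is the \emph{root path} of $v$. It is trivial if $v$ lies on $\partial Q$. The \emph{cotree} is the graph $R=Q^*-F$. For $I\subseteq E(R)$, let $Z(I)$ consist of $I$ and the edges on the root paths of the ends, in $Q$, of the edges in $I$.

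\begin{lem}\label{lem:cotree}
The cotree $R$ is connected and has cycle rank $\rk(Q)$. Cutting $Q$ along $Z(I)$ gives one piece for each component of $R-I$. This piece has the same triangles as the component, and its rank is the cycle rank of the component.
\end{lem}
\begin{proof}
Every interior vertex is incident with an even number of edges of any set $\cut(W)$. In contrast, for every nonempty subset of $F$, some interior vertex is incident with exactly one of its edges. So $F$ contains no nonempty cut of $Q^*$, and $R$ is connected. Its cycle rank is $\rk(Q)$ because $|F|$ is the number of interior vertices.

After cutting along $Z(I)$, the edges of $F\setminus Z(I)$ form rooted forests of the new pieces. The union of their cotrees is $R-I$. Now apply the first statement to each new piece.
\end{proof}

\begin{lem}\label{lem:push}
Let $W$ be a set of triangles that is connected in $Q^*$ and has $\bd(W)\neq\emptyset$. Cut $Q$ along $\cut(W)$, and let $Q'$ be a resulting piece other than the one formed by $W$. Then $\rk(Q')\le\rk(Q)$.
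\end{lem}
\begin{proof}
The map $S\mapsto\delta(S)$ embeds the sets of interior vertices linearly into the cycle space of $Q^*$, and $\rk(Q)$ is the dimension of the quotient. The same holds for $Q'$. It suffices to show that the natural map from the quotient for $Q'$ to the quotient for $Q$ is injective.

Let $S$ be a set of interior vertices of $Q$ such that $\delta(S)$ consists of interior edges of $Q'$. The triangles of $Q$ outside $Q'$ form a connected subgraph of $Q^*$, since every component of $Q^*-W$ is adjacent to $W$. None of their edges is in $\delta(S)$, and one of their vertices is on $\partial Q$. So none of their vertices is in $S$. Hence $S$ consists of interior vertices of $Q'$, as required.
\end{proof}

\subsection{Relabeling a Piece}

The \emph{depth} $h(v)$ of a vertex of $Q$ is its distance in $Q$ from $\partial Q$ with respect to $\ell$. From now on, $F$ is a rooted forest whose root paths are shortest paths to $\partial Q$, and $R$ is its cotree. An edge of $Q$ is \emph{shallow} if both its ends have depth at most $r$.

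The next lemma is the only place in this section where we use that $\phi$ is optimal. It says that if $Q$ is topologically trivial near its boundary, then the boundary can be pushed inward.

\begin{lem}\label{lem:relabel}
Let $Q$ be a piece with $\ell(\partial Q)\le P$ that has an interior edge of positive length, and let $\tau_0$ be a triangle of $Q$. Suppose that every shallow edge of $R$ is a bridge of $R$ whose side not containing $\tau_0$ is a tree. Let $K$ be the set of triangles in these trees. Then there is a set $W\subseteq K$, connected in $Q^*$, with $\bd(W)\neq\emptyset$ and $\ell(\cut(W))\le\ell(\bd(W))$.
\end{lem}
\begin{proof}
Suppose that there is no such set. We construct a random labeling whose expected cost is less than $\cost(\phi)$.

\medskip\noindent\textbf{Part 1: A collar.}
Let $A$ be the subcomplex of $Q$ formed by $\partial Q$, the forest $F$, and the triangles of $K$ with their edges. It contains every vertex of $Q$ and every shallow edge.

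Each triangle of $K$ has a unique edge of $R$ leading towards $\tau_0$, and every edge of $R$ on a triangle of $K$ arises in this way. Process the triangles of $K$ by increasing distance from $\tau_0$ in $R$. When a triangle is processed, the triangle on the other side of its edge towards $\tau_0$ is not in $K$ or has already been removed. So we can collapse it through this edge. These collapses leave $\partial Q\cup F$, which collapses to $\partial Q$.

Thus $A$ deformation retracts onto $\partial Q$. Each component of $A$ therefore contains exactly one boundary cycle $B$, and each closed walk in the component is homotopic in $A$ to a multiple of $B$. A regular neighborhood of the component is a surface that deformation retracts onto one of its boundary cycles, so it is an annulus. We orient these annuli, and give the triangles of $K$ and the boundary cycles the induced orientations.

\medskip\noindent\textbf{Part 2: A flow.}
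We claim that
\begin{equation}\label{eq:cut}
\ell(\bd(W))\le(1-\eta)\,\ell(\cut(W))\qquad\text{for all }W\subseteq K.
\end{equation}
Both sides are additive over the components of $W$ in $Q^*$, so we may assume that $W$ is connected and that $b=\ell(\bd(W))$ is positive. By our assumption and by integrality, $\ell(\cut(W))\ge b+1$. As $b\le P$, we have $(1-\eta)(b+1)\ge b$. This proves~\eqref{eq:cut}.

Give each triangle $\tau\in K$ the supply $\ell(\bd(\{\tau\}))$, and each edge $e$ of $Q^*$ the capacity $(1-\eta)\ell(e)$. By~\eqref{eq:cut} and the max-flow min-cut theorem, all supplies can be sent to the triangles outside $K$.

We record this flow as an antisymmetric function $\alpha$ on the directed edges of $A$. On a positively directed boundary edge $e$, let $\alpha(e)=\ell(e)$. On an interior edge directed positively around a triangle $\tau\in K$, let $\alpha$ be the net flow entering $\tau$ through that edge. This is consistent, since adjacent triangles of $K$ direct their common edge oppositely. On all other edges of $A$, let $\alpha=0$. Then $\alpha$ sums to zero around each triangle of $K$, and
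\begin{equation}\label{eq:alpha}
|\alpha(e)|\le(1-\eta)\,\ell(e)\qquad\text{for every interior edge $e$ in $A$.}
\end{equation}

\medskip\noindent\textbf{Part 3: Spreading the boundary labels.}
We define a random map $\phi_1$ on the vertices of each component of $A$. Let $B$ be the boundary cycle of the component. If $\ell(B)=0$, then all vertices of $B$ have the same label, and $\phi_1$ gives this label to the whole component.

Otherwise, view $B$ as the circle $\mathbb R/\ell(B)\mathbb Z$, on which each edge $e$ occupies an arc of length $\ell(e)$ and some vertex $v_0$ lies at $0$. Let $\theta(v)$ be the sum of $\alpha$ along a walk in $A$ from $v_0$ to $v$, taken modulo $\ell(B)$. By Parts~1 and~2, the sum along a closed walk is a multiple of $\ell(B)$, so $\theta$ is well defined. It maps each vertex of $B$ to its own position.

Choose a uniformly random point on each edge of $B$ of positive length. These points divide the circle into arcs. The vertices of $B$ in one arc are connected by edges of length zero, so they share a label. Let $\phi_1(v)$ be the label of the arc containing $\theta(v)$. Almost surely, this is well defined and agrees with $\phi$ on $B$.

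For an edge $uv$ of the component, we can get from $\theta(u)$ to $\theta(v)$ by moving a distance $|\alpha(uv)|$ along the circle. Each time we pass the point chosen on an edge $e$, the label moves by distance $\ell(e)$. The expected number of such passages is the distance traveled within $e$, divided by $\ell(e)$. The triangle inequality now gives $\mathbb E\,d(\phi_1(u),\phi_1(v))\le|\alpha(uv)|$. With~\eqref{eq:alpha}, we get in both cases
\begin{equation}\label{eq:shrink}
\mathbb E\,d(\phi_1(u),\phi_1(v))\le(1-\eta)\,\ell(uv)\qquad\text{for every shallow interior edge }uv.
\end{equation}

\medskip\noindent\textbf{Part 4: Merging the deep vertices.}
For $z\ge0$, let
\[
p(z)=\min\bigl\{1,\ \eta\,(e^{z/(4\Delta)}-1)\bigr\}.
\]
Then $p(0)=0$, and $p(r)=1$ by~\eqref{eq:r}. Moreover, $p'\le(p+\eta)/(4\Delta)$ wherever the derivative exists. Independently of $\phi_1$, choose $\rho\in[0,r]$ with distribution function $p$. Fix any label $o$, and set $\phi_2(v)=\phi_1(v)$ if $h(v)\le\rho$, and $\phi_2(v)=o$ otherwise.

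Let $uv$ be an interior edge with $h(u)\le h(v)$, and put $q=p(h(v))$. There are three possibilities.
\begin{itemize}
\item With probability $1-q$, we have $\rho\ge h(v)$, and both ends take their label from $\phi_1$. If this probability is positive, then $uv$ is shallow and~\eqref{eq:shrink} applies.
\item If $h(u)\le\rho<h(v)$, then the labels of the ends are at distance at most $\Delta$. Since $h(v)-h(u)\le\ell(uv)$, this has probability at most $\ell(uv)(q+\eta)/(4\Delta)$.
\item If $\rho<h(u)$, then both ends have label $o$.
\end{itemize}
Using $(1-q)(1-\eta)\le1-\max\{q,\eta\}\le1-(q+\eta)/2$, we obtain
\[
\mathbb E\,d(\phi_2(u),\phi_2(v))\le\Bigl((1-q)(1-\eta)+\frac{q+\eta}4\Bigr)\ell(uv)\le\Bigl(1-\frac\eta4\Bigr)\ell(uv).
\]

The map $\phi_2$ agrees with $\phi$ on $\partial Q$. Using $\phi_2$ on the interior vertices of $Q$ and $\phi$ on all other vertices of $G$ thus gives a labeling in which only interior edges of $Q$ change their length. In expectation, each of them shrinks by a factor of at most $1-\eta/4$. One of them has positive length, and all weights are positive. So the expected cost is less than $\cost(\phi)$, a contradiction.
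\end{proof}

\subsection{Bounding the Treewidth}

Fix a nonempty set $M$ of triangles. A set of triangles, a subgraph of $G^*$, or a piece is \emph{heavy} if it contains more than half of $M$. An edge set $Z\subseteq E$ is \emph{balanced} if no component of $G^*-Z$ with more than one triangle is heavy.

\begin{lem}\label{lem:balanced}
There is a balanced edge set of length at most $4P$.
\end{lem}
\begin{proof}
Suppose otherwise. Define the \emph{potential} of a piece by
\[
\pot(Q)=\ell(\partial Q)+(4r+2\Delta)\rk(Q).
\]
In a spanning tree of $G$, pick one edge at each terminal. These edges form a forest with $c\le t$ components. By the parity argument of Lemma~\ref{lem:cotree}, cutting along them leaves a single piece, which is heavy. By Euler's formula, its rank is $g+c-1$. So its potential is at most $2\Delta t+(4r+2\Delta)(t+g)\le P$.

Among the heavy pieces of potential at most $P$, choose a piece $Q$ with the fewest interior edges. Then $\ell(\partial Q)\le P$ and $\rk(Q)\le2(t+g)$. The triangles outside $Q$ do not form a heavy set. Below, we also write $\partial Q$ for the corresponding set of edges of $G$.

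Some interior edge of $Q$ has positive length, since otherwise $\partial Q$ and all interior edges would form a balanced set of length at most $P$. Let $F$ and $R$ be the shortest-path forest of $Q$ and its cotree. Take a spanning tree $R_0$ of $R$, and a triangle $\tau_0$ such that no component of $R_0-\tau_0$ is heavy.

\begin{clm}\label{clm:bridge}
Every shallow edge $e$ of $R$ is a bridge of $R$ whose side not containing $\tau_0$ is a tree.
\end{clm}
\begin{claimproof}
Cut $Q$ along $Z(\{e\})$, which has length at most $2r+\Delta$. Some resulting piece $Q'$ is heavy, since otherwise $\partial Q\cup Z(\{e\})$ would be a balanced set of length at most $4P$. We have $\ell(\partial Q')\le\ell(\partial Q)+4r+2\Delta$. If $\rk(Q')<\rk(Q)$, then $\pot(Q')\le\pot(Q)$, contrary to the choice of $Q$.

By Lemma~\ref{lem:cotree}, the heavy component of $R-e$ therefore has the same cycle rank as $R$. So $e$ is a bridge and its other side is a tree. The heavy side is connected in $R_0$, and hence it contains $\tau_0$.
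\end{claimproof}

Lemma~\ref{lem:relabel} now provides sets $W\subseteq K$.

\begin{clm}\label{clm:outside}
No component of $Q^*-W$ is heavy.
\end{clm}
\begin{claimproof}
Such a component forms a piece $Q'$ with fewer interior edges than $Q$. It satisfies $\ell(\partial Q')\le\ell(\partial Q)-\ell(\bd(W))+\ell(\cut(W))\le\ell(\partial Q)$, and $\rk(Q')\le\rk(Q)$ by Lemma~\ref{lem:push}. So $\pot(Q')\le P$, and $Q'$ is not heavy by the choice of $Q$.
\end{claimproof}

It remains to split $W$. Let $I$ consist of the edges of $R$ outside $R_0$ and the edges of $R$ at $\tau_0$. Then $|I|\le\rk(Q)+3\le5(t+g)$. By Lemma~\ref{lem:cotree}, cutting $Q$ along $Z(I)$ leaves no heavy piece, except possibly the single triangle $\tau_0$. The root paths in $Z(I)$ may be long, but we only need their parts within $W$. Let $Z_W$ be the set of edges of $Z(I)$ whose two triangles are both in $W$.

\begin{clm}\label{clm:short}
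$\ell(Z_W)\le2P$.
\end{clm}
\begin{claimproof}
A vertex of depth more than $r$ is interior and does not lie on $Z(\{e\})$ for any shallow edge $e$ of $R$. By Lemma~\ref{lem:cotree}, the triangles around it all lie on the same side of each such $e$. So they are either all in $K$ or all outside $K$.

Every edge of $I$ lies on a triangle outside $K$, because $\tau_0\notin K$ and no triangle of $K$ is on a cycle of $R$. In particular, $I\cap Z_W=\emptyset$. Follow the root path from an end of an edge in $I$. Its first vertex lies on a triangle outside $K$, and consecutive vertices share a triangle. By induction, its vertices of depth more than $r$ lie on no triangle of $K$. Hence only the part of the path at depth at most $r$ contributes to $Z_W$, and this part has length at most $r$. In total, $\ell(Z_W)\le2|I|r\le10r(t+g)\le2P$.
\end{claimproof}

Let $Z=\partial Q\cup\cut(W)\cup Z_W$. Since $\ell(\cut(W))\le\ell(\bd(W))\le P$, Claim~\ref{clm:short} gives $\ell(Z)\le4P$. A component of $G^*-Z$ lies outside $Q$, or in a component of $Q^*-W$, or in $W$. In the first case it is not heavy because $Q$ is heavy, and in the second case it is not heavy by Claim~\ref{clm:outside}. In the third case it uses no edge of $Z(I)$, so it is not heavy unless it is the single triangle $\tau_0$. Thus $Z$ is balanced, a contradiction.
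\end{proof}

\thmtw*
\begin{proof}
Given a nonempty set $M$ of triangles, take a set $Z$ as in Lemma~\ref{lem:balanced}. It contains at most $4P$ edges of $C_\phi$, since these have length at least one. Delete from $C_\phi$ one triangle at each of these edges. If there is a heavy triangle, delete it too. Each remaining component lies in a component of $G^*-Z$ and is not heavy. By Proposition~\ref{prop:sep}, $\tw(C_\phi)=O(P)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We finish with the reduction behind Theorem~\ref{thm:lower}.

\lemred*
\begin{proof}
Let $V(H)=\{1,\dots,m\}$ and $N=2km$.

\medskip\noindent\textbf{The metric.}
Let $L=\{0,\dots,k\}^2$. Two labels whose first coordinates differ by $p\ge0$ and whose second coordinates differ by $q\ge0$ are at distance
\[
p+q+\max\{p,q\}=2p+2q-\min\{p,q\}.
\]
This is the sum of the $\ell_1$- and $\ell_\infty$-metrics, and $\Delta=3k$. The distance is at least $2p+q$ and at least $p+2q$. It is also at least $\frac32(p+q)$, with equality only if $p=q$.

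\medskip\noindent\textbf{The graph.}
The vertices are $v_{x,y}$ for $0\le x\le y\le m$, placed in row $x$ and column $y$ of a grid. The terminals are $v_{0,0}$, $v_{0,m}$, and $v_{m,m}$, with labels $(0,0)$, $(0,k)$, and $(k,k)$. There are three kinds of edges.
\begin{itemize}
\item The three \emph{sides} are the paths along row $0$, along column $m$, and along the diagonal $v_{0,0},v_{1,1},\dots,v_{m,m}$. Their edges have weight $N^2$.
\item For $0<x<m$, the \emph{hook} $x$ is the path that follows column $x$ from $v_{0,x}$ to $v_{x,x}$ and then row $x$ to $v_{x,m}$. Its edges have weight $N$.
\item For $1\le x<y\le m$, we add \emph{light} edges of weight $1$. If $xy\in E(H)$, we join $v_{x-1,y-1}$ to $v_{x,y}$. Otherwise, we join $v_{x-1,y-1}$ to both $v_{x,y-1}$ and $v_{x-1,y}$.
\end{itemize}
Each grid cell contains at most one diagonal, so the graph is planar. Parallel edges can be merged by adding their weights. We set
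\[
B=7kN^2+2k(m-1)N+2k(m-1)-\binom k2.
\]
Call a labeling $\phi$ \emph{regular} if there are integers $0=i_0\le i_1\le\dots\le i_m=k$ with $\phi(v_{x,y})=(i_x,i_y)$ for all $x\le y$. As before, the length of an edge is the distance between the labels of its ends.

\begin{clm}\label{clm:regular}
Every labeling of cost at most $B$ is regular.
\end{clm}
\begin{claimproof}
The sides have length at least $2k$, $2k$, and $3k$. Since $B<(7k+1)N^2$, all three bounds are tight. So the first coordinate is $0$ on row $0$, the second coordinate is $k$ on column $m$, and $\phi(v_{x,x})=(i_x,i_x)$ for a nondecreasing sequence $(i_x)$.

Hook $x$ then has length at least $2i_x+2(k-i_x)=2k$. Equality requires that the second coordinate be constant on its column and that the first coordinate be constant on its row. Since $B<7kN^2+(2k(m-1)+1)N$, equality holds for every hook. Hence $\phi(v_{x,y})=(i_x,i_y)$ throughout.
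\end{claimproof}

Through $a_x=i_x-i_{x-1}$, regular labelings correspond to vectors $(a_1,\dots,a_m)$ of nonnegative integers with sum $k$. In a regular labeling, the sides and hooks cost exactly $7kN^2+2k(m-1)N$. The light edges of a pair $x<y$ cost $2a_x+2a_y$, less $\min\{a_x,a_y\}$ if $xy\in E(H)$. The total cost is therefore
\[
B+\binom k2-\sum_{xy\in E(H)}\min\{a_x,a_y\}.
\]
Finally,
\[
\sum_{xy\in E(H)}\min\{a_x,a_y\}\le\sum_{x<y}a_xa_y=\frac12\Bigl(k^2-\sum_xa_x^2\Bigr)\le\binom k2,
\]
with equality throughout if and only if $(a_x)$ is the indicator vector of a $k$-clique of $H$. Together with Claim~\ref{clm:regular}, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J.\ Comput.}, 34(2), 2005.

\bibitem{CCMM} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, D.~Marx, and A.~de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. \emph{J.\ ACM}, 68(4), 2021.

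\bibitem{CdV} \'E.~Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica}, 78(4), 2017. arXiv:1502.00911.

\bibitem{DJPSY} E.~Dahlhaus, D.~S.~Johnson, C.~H.~Papadimitriou, P.~D.~Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J.\ Comput.}, 23(4), 1994.

\bibitem{DK} M.~Dvorak and V.~Kolmogorov. Generalized minimum 0-extension problem and discrete convexity. arXiv:2109.10203, 2021.

\bibitem{Epp} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{SODA}, 2003.

\bibitem{EN} J.~Erickson and A.~Nayyeri. Minimum cuts and shortest non-separating cycles via homology covers. In \emph{SODA}, 2011.

\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{FHLM} J.~Focke, F.~H\"orsch, S.~Li, and D.~Marx. Multicut problems in embedded graphs: The dependency of complexity on the demand pattern. In \emph{SoCG}, 2024. arXiv:2312.11086.

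\bibitem{GNS} J.~Guo, R.~Niedermeier, and O.~Such\'y. Parameterized complexity of arc-weighted directed Steiner problems. \emph{SIAM J.\ Discrete Math.}, 25(2), 2011.

\bibitem{Hassin} R.~Hassin. Maximum flow in $(s,t)$ planar networks. \emph{Inform.\ Process.\ Lett.}, 13(3), 1981.

\bibitem{Hirai} H.~Hirai. Discrete convexity and polynomial solvability in minimum 0-extension problems. \emph{Math.\ Program.}, 155, 2016. arXiv:1405.4960.

\bibitem{HM} F.~H\"orsch and D.~Marx. Multicut problems in almost-planar graphs: The dependency of complexity on the demand pattern. In \emph{ESA}, 2025. arXiv:2504.21624.

\bibitem{Kar98} A.~V.~Karzanov. Minimum 0-extensions of graph metrics. \emph{European J.\ Combin.}, 19(1), 1998.

\bibitem{Kar04} A.~V.~Karzanov. Hard cases of the multifacility location problem. \emph{Discrete Appl.\ Math.}, 143, 2004.

\bibitem{KM} P.~N.~Klein and D.~Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. In \emph{ICALP}, 2012.

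\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J.\ ACM}, 46(6), 1999.

\bibitem{Marx} D.~Marx. A tight lower bound for planar multiway cut with fixed number of terminals. In \emph{ICALP}, 2012.

\bibitem{Mohar} B.~Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. \emph{SIAM J.\ Discrete Math.}, 12(1), 1999.

\bibitem{PvL} S.~Pandey and E.~J.~van Leeuwen. Planar multiway cut with terminals on few faces. In \emph{SODA}, 2022. arXiv:2506.23399.

\bibitem{RS2} N.~Robertson and P.~D.~Seymour. Graph minors.\ II.\ Algorithmic aspects of tree-width. \emph{J.\ Algorithms}, 7(3), 1986.

\bibitem{RS10} N.~Robertson and P.~D.~Seymour. Graph minors.\ X.\ Obstructions to tree-decomposition. \emph{J.\ Combin.\ Theory Ser.\ B}, 52(2), 1991.

\end{thebibliography}
\end{document}
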